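\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\id}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\va}{\mathrm{a}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\title{A short construction of chiral extensions of regular toroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abstract polytope is chiral when it has every combinatorial rotation and no reflection.
Montero and Toledo showed that, in each dimension $n\geq 2$, all but finitely many regular cubic toroids occur as facets of chiral polytopes.
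We give a short proof, in which the required group is written down inside a wreath product.
The proof applies to every finite orientably regular polytope of rank at least $3$ whose automorphism group acts faithfully on its facets.
\end{abstract}

\maketitle

\section{Introduction}

Abstract polytopes are ranked posets modelled on the face lattices of convex polytopes.
The maximal proper faces of a polytope, its \emph{facets}, are polytopes of one rank less.
The extension problem asks to reverse this step: given $\cK$, find a polytope with prescribed symmetry whose facets are all isomorphic to $\cK$.
Such a polytope is an \emph{extension} of $\cK$.

Regular extensions are plentiful.
Danzer \cite{Danzer} built finite ones for finite non-degenerate regular polytopes, and Pellicer \cite{Pellicer09} showed how to make the last entry of the Schl\"afli symbol a given even number.

Chiral polytopes, introduced by Schulte and Weiss \cite{SW}, are harder to come by.
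Their existence in every rank $d\geq 3$ is due to Pellicer \cite{Pellicer10}.
Cunningham and Pellicer \cite{CP} found a finite chiral extension of each finite chiral polytope with regular facets, and Montero \cite{Montero} studied the Schl\"afli symbols of such extensions.
If $\cK$ is regular there is a further difficulty, since chirality is no longer inherited from the facets.
In fact, Cunningham \cite[Theorem 3.2]{Cunningham} proved that a regular polytope in which every edge lies in every facet has no finite chiral extension.
On the positive side, Conder, Hubard and O'Reilly-Regueiro \cite{CHO} obtained chiral extensions of simplices.

The work closest to ours is that of Montero and Toledo \cite{MT}.
They proved that the regular toroid $\{4,3^{n-2},4\}_{(a^k,0^{n-k})}$, where $n\geq 2$ and $k\in\{1,2,n\}$, has chiral extensions whenever $a\geq 6n+1$.
They glue many copies of the toroid using carefully placed root flags.
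Chirality is then established by a case analysis of the orbits of two permutations, and the intersection property by following flags along a line of the toroid.
In this paper we give a short proof of their theorem, with a better range of $a$.

\begin{thm}\label{thm:main}
Let $n\geq 2$, $a\geq 2$ and $k\in\{1,2,n\}$, with $(a,k)\neq(2,1)$.
There are infinitely many non-isomorphic finite chiral $(n+2)$-polytopes with facets isomorphic to $\{4,3^{n-2},4\}_{(a^k,0^{n-k})}$.
\end{thm}

Apart from being finite and orientably regular, the toroid only needs to have no non-trivial automorphism that fixes every facet; Theorem~\ref{thm:general} is the general statement.
We attach a matrix in $\AGL(1,q)$ to each facet, and use these matrices to define the new generator.
The resulting group projects onto the automorphism group of the toroid, and this gives the intersection property at once.
Chirality comes from a polynomial that vanishes at certain eigenvalues but not at the inverse of one of them.

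Several ingredients are borrowed.
Attaching group elements to facets underlies the regular extensions in \cite{Danzer,Pellicer09} and the Cayley extensions of Cunningham, Moch\'an and Montero \cite{CMM}.
Our argument for the intersection property is the quotient criterion of \cite[Theorem 2E17]{ARP} and \cite[Lemma 3.2]{BJS}.
Comparing a word with its mirror image is the usual test for chirality, and is also the test used in \cite{MT}.
The obstruction that a multiplier cannot be sent to its inverse is familiar from maps with group $\AGL(1,q)$, see \cite{JJ,AS}, and abelian covers were used to produce chiral polytopes in \cite{CZ}.
The proof itself quotes only the basic theory of \cite{ARP,SW} and the existence of primes in arithmetic progressions.

\section{Preliminaries}

\subsection{Regular abstract polytopes}

We follow the terminology of \cite[Chapter 2]{ARP}.
Automorphisms act on the right and $\id$ denotes the identity.
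Let $\cK$ be a regular $(n+1)$-polytope with $n\geq 2$.
The group $G=\aut(\cK)$ is generated by the abstract reflections $\rho_0,\dots,\rho_n$ associated with a base flag.
These are involutions, and $\rho_i$ commutes with $\rho_j$ when $|i-j|\geq 2$.
The group $G$ is transitive on the facets, and the base facet has stabiliser $\langle\rho_0,\dots,\rho_{n-1}\rangle$.

We say that $\cK$ is \emph{orientably regular} if there is a homomorphism $\sgn\colon G\to\{1,-1\}$ sending each $\rho_i$ to $-1$.
Its kernel $G^+$ is the \emph{rotation group}, and is generated by the abstract rotations $\sigma_i=\rho_{i-1}\rho_i$ for $1\leq i\leq n$.
More generally, a word of even length in $\rho_{j-1},\dots,\rho_n$ can be rewritten in terms of $\sigma_j,\dots,\sigma_n$, so
\begin{equation}\label{eq:even}
G^+\cap\langle\rho_{j-1},\dots,\rho_n\rangle=\langle\sigma_j,\dots,\sigma_n\rangle\qquad\text{for }1\leq j\leq n+1.
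\end{equation}
For $j=n+1$ the right-hand side is the trivial group.
Since $\rho_0$ fixes the base facet, $G^+$ is also transitive on the facets.

\subsection{Extensions of rotary polytopes}

A polytope is \emph{chiral} if its automorphism group has two orbits on flags and adjacent flags always lie in different orbits.
Here \emph{rotary} means chiral or orientably regular.
We need the characterisation of the groups of rotary polytopes by Schulte and Weiss, specialised to the case of orientably regular facets.

\begin{thm}[{\cite[Theorem 1 and Lemma 10]{SW}}]\label{thm:SW}
Let $n\geq 2$ and let $\Gamma=\langle\sigma_1,\dots,\sigma_{n+1}\rangle$ be a group in which $\sigma_i$ has order $p_i\geq 3$.
Suppose that $\langle\sigma_1,\dots,\sigma_n\rangle$ is the rotation group $G^+$ of an orientably regular $(n+1)$-polytope $\cK$, with $\sigma_1,\dots,\sigma_n$ as its abstract rotations, and that
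\begin{align}
(\sigma_i\cdots\sigma_{n+1})^2&=\id &&\text{for }1\leq i\leq n,\label{eq:rels}\\
G^+\cap\langle\sigma_j,\dots,\sigma_{n+1}\rangle&=\langle\sigma_j,\dots,\sigma_n\rangle &&\text{for }2\leq j\leq n+1.\label{eq:IP}
\end{align}
Then $\Gamma$ is the rotation group of a rotary $(n+2)$-polytope $\cP$ of type $\{p_1,\dots,p_{n+1}\}$ with facets isomorphic to $\cK$.
The polytope $\cP$ is chiral, with $\aut(\cP)=\Gamma$, unless $\Gamma$ has an automorphism $\alpha$ such that
\begin{equation}\label{eq:mirror}
\alpha(\sigma_1)=\sigma_1^{-1},\qquad\alpha(\sigma_2)=\sigma_1^2\sigma_2,\qquad\alpha(\sigma_i)=\sigma_i\quad\text{for }i\geq 3.
\end{equation}
\end{thm}

Note that on $G^+$ the formulas in \eqref{eq:mirror} describe conjugation by $\rho_0$.

\section{Cubic $(n+1)$-toroids}

Let $B_n$ be the group of signed permutations of the standard basis $e_1,\dots,e_n$ of $\bZ^n$.
For $a\geq 2$ and $k\in\{1,2,n\}$, let $\Lambda\subseteq a\bZ^n$ be the lattice spanned by the $B_n$-orbit of $\va=(a^k,0^{n-k})$.
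The toroid $\cT=\{4,3^{n-2},4\}_{\va}$ is the quotient by $\Lambda$ of the tiling by unit cubes centred at the points of $\bZ^n$.
It is a finite regular $(n+1)$-polytope, and every regular cubic $(n+1)$-toroid has this form \cite[Sections 1D and 6D]{ARP}.
Its facets correspond to the elements of $\bZ^n/\Lambda$, on which $\aut(\cT)=B_n\ltimes(\bZ^n/\Lambda)$ acts by affine maps.
The determinant of the $B_n$-component is $-1$ on each $\rho_i$, so $\cT$ is orientably regular.

\begin{lem}\label{lem:toroid}
If $(a,k)\neq(2,1)$, then $\aut(\cT)$ acts faithfully on the facets of $\cT$.
\end{lem}

\begin{proof}
An automorphism $g$ that fixes all facets fixes the facet $0$, so $g\in B_n$.
Moreover $e_ig-e_i\in\Lambda$ for each $i$.
If $g\neq\id$, then $\Lambda$ contains a non-zero vector of the form $\pm e_j-e_i$.
Since $\Lambda\subseteq a\bZ^n$, this forces $a=2$ and $e_i\in\frac12\Lambda$.
But the vectors of $\frac12\Lambda$ have even coordinate sum if $k=2$, and have all their coordinates of the same parity if $k=n$.
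Hence $(a,k)=(2,1)$, a contradiction.
\end{proof}

\section{Chiral extensions of regular toroids}

Throughout this section $n\geq 2$, and $\cK$ is a finite orientably regular $(n+1)$-polytope whose group $G$ acts faithfully on the facets.
In particular $\rho_0$, which fixes the base facet, swaps two other facets.
So $\cK$ has $m\geq 3$ facets.
List them as $F_1,\dots,F_m$, where $F_1$ is the base facet and $F_2=F_1\rho_n$.
Give them the weights
\[
\omega(F_i)=i\quad\text{for }i<m,\qquad\omega(F_m)=-\tfrac12m(m-1).
\]
The weights add up to $0$ and have pairwise different absolute values.
Put $N=\sum_F\omega(F)^2$.
Choose an integer $s>2N$, a prime $q\equiv1\pmod s$, and an element $\zeta\in\bF_q^\times$ of order $s$.

Let $A=\AGL(1,q)$ be the group of invertible $2\times2$ matrices over $\bF_q$ with bottom row $(0,1)$.
The top left entry defines a homomorphism $\lambda\colon A\to\bF_q^\times$.
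Its kernel consists of the \emph{translations} $t(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, and contains every commutator.
We have
\begin{equation}\label{eq:affine}
t(b)t(b')=t(b+b')\qquad\text{and}\qquad M\,t(b)\,M^{-1}=t(\lambda(M)b)\quad\text{for }M\in A.
\end{equation}
Attach to each facet $F$ the matrix
\[
\phi(F)=\begin{pmatrix}\zeta^{\omega(F)}&b_F\\0&1\end{pmatrix},\qquad\text{where $b_{F_3}=1$ and $b_F=0$ otherwise.}
\]

We work in the finite wreath product $W=A^G\rtimes G$.
Here $A^G$ is the group of functions $G\to A$ under pointwise multiplication, and $(g^{-1}vg)(x)=v(gx)$ for $v\in A^G$ and $g,x\in G$.
Let $\pi\colon W\to G$ be the projection.
For each facet $F$ define $\theta_F\in A^G$ by
\[
\theta_F(x)=\phi(Fx)^{\sgn(x)}.
\]
Evaluating both sides at $x$ shows that
\begin{equation}\label{eq:conj}
g^{-1}\theta_Fg=\theta_{Fg}^{\,\sgn(g)}\qquad\text{for all }g\in G.
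\end{equation}
Write $\theta=\theta_{F_1}$.
By \eqref{eq:conj}, conjugation by any of $\rho_0,\dots,\rho_{n-1}$ inverts $\theta$.
The group of our extension is
\begin{equation}\label{eq:group}
\Gamma=\langle\sigma_1,\dots,\sigma_{n+1}\rangle\leq W,\quad\text{where }\sigma_i=\rho_{i-1}\rho_i\text{ for }i\leq n\text{ and }\sigma_{n+1}=\rho_n\theta.
\end{equation}

\begin{prop}\label{prop:rels}
The generators of $\Gamma$ satisfy \eqref{eq:rels}.
Each has order at least $3$, and $\sigma_{n+1}$ has order $2s$.
\end{prop}

\begin{proof}
For $1\leq i\leq n$ we have $\sigma_i\cdots\sigma_{n+1}=\rho_{i-1}\theta$.
This element squares to $\id$ because $\rho_{i-1}$ inverts $\theta$.

If $\sigma_i^2=\id$ for some $i\leq n$, then $\langle\rho_0,\dots,\rho_{i-1}\rangle$ is normal in $G$.
As it fixes $F_1$, it fixes all facets, contrary to our hypothesis.

Finally, $\sigma_{n+1}^2=\theta_{F_2}^{-1}\theta_{F_1}\in A^G$.
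Its value at $x$ has eigenvalues $1$ and $\zeta^{\pm r}$, where $r=\omega(F_1x)-\omega(F_2x)$.
These are distinct, since $0<|r|\leq N<s$.
So the value at $x$ is diagonalisable and has order dividing $s$, with equality for $x=\id$.
Thus $\sigma_{n+1}^2$ has order $s$, and $\sigma_{n+1}$ has order $2s$ because $\pi(\sigma_{n+1})=\rho_n$ is an involution.
\end{proof}

We turn to chirality.
A mirror automorphism would in effect replace $\theta$ by $\theta^{-1}$, and so invert the values of $\lambda$.
We shall find an element $u\in\Gamma\cap A^G$ for which the number $\lambda(u(\id))^{-1}$ is not among the numbers $\lambda(u(x))$.
This rests on the following inequality.

\begin{lem}\label{lem:nu}
For $x\in G$ let $\nu(x)=\sgn(x)\sum_F\omega(F)\,\omega(Fx)$.
Then $-N<\nu(x)\leq N$.
\end{lem}

\begin{proof}
Since $x$ permutes the facets,
\[
2N\pm2\nu(x)=\sum_F\bigl(\omega(Fx)\pm\sgn(x)\,\omega(F)\bigr)^2\geq0.
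\]
If $\nu(x)=-N$, then $|\omega(Fx)|=|\omega(F)|$ for every $F$.
Then $x$ fixes every facet, so $x=\id$.
However, $\nu(\id)=N$.
\end{proof}

\begin{prop}\label{prop:chiral}
No automorphism of $\Gamma$ satisfies \eqref{eq:mirror}.
\end{prop}

\begin{proof}
Suppose that $\alpha$ does, and put $\bar\gamma=\rho_0\,\alpha(\gamma)\,\rho_0$.
The map $\gamma\mapsto\bar\gamma$ is a homomorphism from $\Gamma$ to $W$ that fixes $G^+$ pointwise.
As $n\geq2$, the automorphism $\alpha$ fixes $\sigma_{n+1}$ and $\rho_0$ commutes with $\rho_n$.
Hence this homomorphism sends $\rho_n\theta$ to $\rho_n\theta^{-1}$.

Given a facet $F$, choose $g\in G^+$ with $F_1g=F$, and let $g'=\rho_ng^{-1}\rho_n\in G^+$.
For $\eta=\pm1$, Equation~\eqref{eq:conj} gives
\[
(\rho_n\theta^{\eta})^{-1}\,g'\,(\rho_n\theta^{\eta})\,g=\theta^{-\eta}g^{-1}\theta^{\eta}g=\theta^{-\eta}\theta_F^{\eta}.
\]
It follows that $\delta_F:=\theta^{-1}\theta_F$ lies in $\Gamma$, and that $\bar\delta_F=\theta\,\theta_F^{-1}$.
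Consider the elements
\[
u=\delta_{F_1}^{\,\omega(F_1)}\cdots\delta_{F_m}^{\,\omega(F_m)}\qquad\text{and}\qquad c=[\delta_{F_2},\delta_{F_3}]
\]
of $\Gamma$.
All of $u$, $c$, $\bar u$ and $\bar c$ belong to $A^G$.
We have
\[
\lambda(\delta_F(x))=\zeta^{\sgn(x)(\omega(Fx)-\omega(F_1x))}=\lambda(\bar\delta_F(x))^{-1}.
\]
Since the weights add up to $0$, this yields
\begin{equation}\label{eq:eigen}
\lambda(u(x))=\zeta^{\nu(x)}\quad\text{for all }x\in G,\qquad\text{and}\qquad\lambda(\bar u(\id))=\zeta^{-N}.
\end{equation}
The values of $c$ and $\bar c$ are commutators in $A$, so we may write $c(x)=t(b(x))$ and $\bar c(\id)=t(b')$.
Now $\bar c(\id)$ is the commutator of $\phi(F_1)\phi(F_2)^{-1}=\operatorname{diag}(\zeta^{-1},1)$ with the non-diagonal matrix $\phi(F_1)\phi(F_3)^{-1}$.
These two matrices do not commute, so $b'\neq0$.

Let
\[
f(X)=\prod_{-N<j\leq N}(X-\zeta^j)=\sum_{i=0}^{2N}f_iX^i\in\bF_q[X].
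\]
Represent each $f_i$ by an integer, and define
\[
w=\prod_{i=0}^{2N}u^i\,c^{f_i}\,u^{-i}\in\Gamma\cap A^G.
\]
By \eqref{eq:affine} and \eqref{eq:eigen},
\[
w(x)=t\bigl(b(x)f(\zeta^{\nu(x)})\bigr)\qquad\text{and}\qquad\bar w(\id)=t\bigl(b'f(\zeta^{-N})\bigr).
\]
Lemma~\ref{lem:nu} shows that $f(\zeta^{\nu(x)})=0$ for every $x$, so $w=\id$.
On the other hand $f(\zeta^{-N})\neq0$, because $\zeta$ has order greater than $2N$.
Therefore $\bar w\neq\id$, which is impossible for a homomorphism.
\end{proof}

\subsection{The intersection property}

The remaining condition of Theorem~\ref{thm:SW} can be read off in $G$.

\begin{prop}\label{prop:IP}
The group $\Gamma$ satisfies \eqref{eq:IP}.
\end{prop}

\begin{proof}
Let $\gamma\in G^+\cap\langle\sigma_j,\dots,\sigma_{n+1}\rangle$, where $2\leq j\leq n+1$.
The projection $\pi$ fixes $G^+$ pointwise and maps $\sigma_{n+1}$ to $\rho_n$.
Hence $\gamma=\pi(\gamma)$ lies in $G^+\cap\langle\rho_{j-1},\dots,\rho_n\rangle$, which equals $\langle\sigma_j,\dots,\sigma_n\rangle$ by \eqref{eq:even}.
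The reverse inclusion is clear.
\end{proof}

Propositions~\ref{prop:rels}, \ref{prop:chiral} and~\ref{prop:IP} allow us to apply Theorem~\ref{thm:SW} to the finite group $\Gamma$, with the following outcome.

\begin{thm}\label{thm:general}
Let $n\geq2$, and let $\cK$ be a finite orientably regular $(n+1)$-polytope of type $\{p_1,\dots,p_n\}$ whose automorphism group acts faithfully on its facets.
For every integer $s>2N$, the group $\Gamma$ in \eqref{eq:group} is the automorphism group of a finite chiral $(n+2)$-polytope of type $\{p_1,\dots,p_n,2s\}$ with facets isomorphic to $\cK$.
\end{thm}

By Lemma~\ref{lem:toroid}, this applies to every toroid in Theorem~\ref{thm:main}.
Different values of $s$ give different Schl\"afli symbols, and hence non-isomorphic polytopes.
This proves Theorem~\ref{thm:main}.

\end{document}
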